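\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\ASCR}{ASCR}
\DeclareMathOperator{\AVR}{AVR}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\begin{document}

\title{On geodesic loops and the asymptotic scalar curvature ratio of
positively curved manifolds with necks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $(\M^{n},g)$ be a complete noncompact Riemannian manifold with sectional
curvature $K\geq0$ and scalar curvature $R$, and fix $O\in\M$. Two measures of
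its geometry at infinity are the \textit{asymptotic scalar curvature ratio} and
the \textit{asymptotic volume ratio},
\[
\ASCR(g)=\limsup_{d(x,O)\rightarrow\infty}R(x)\,d(x,O)^{2},\qquad
\AVR(g)=\lim_{r\rightarrow\infty}\frac{\Vol B(O,r)}{r^{n}}.
\]
Neither depends on $O$ or changes when $g$ is rescaled.

Lower bounds for ASCR are known as gap theorems. When $K>0$, Eschenburg,
Schroeder and Strake \cite{ESS-89} proved that $\ASCR>0$ in odd dimensions, and
Petrunin and Tuschmann \cite{PT-01} proved it for all $n\geq3$. In the Ricci
flow, $\ASCR=\infty$ is the condition that allows Hamilton's dimension reduction
\cite{H-95a}. Chow and Lu \cite{CL-04} showed that, in odd dimensions, a single
long neck forces ASCR to be large. They deduced that $\ASCR=\infty$ for
noncompact positively curved Type I-like ancient solutions in dimension three.
We give a short proof of their theorem.

Their strategy, which we keep, is to show that a long neck makes volume ratios
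small, while a bound on ASCR keeps them large. The second half carries the
difficulty. We know of the following approaches to it.

\begin{enumerate}
\item Chow and Lu, following \cite{GW-82} and \cite{ESS-89}, smooth a Busemann
function, estimate the second fundamental forms of the hypersurfaces parallel to
its level sets, and apply the Chern--Gauss--Bonnet formula to these
hypersurfaces.

\item In dimension three, Reiris \cite{R-15} proved that $\Ric\geq0$ and
quadratic curvature decay on $\mathbb{R}^{3}$ imply $\AVR>0$. For $K\geq0$ on
$\mathbb{R}^{3}$, Chan, Lee and Li \cite{CLL-26} and Hu \cite{Hu-26} express AVR
through the growth of $\int_{B(O,r)}R$. The proof in \cite{CLL-26} uses
Bujalo's Gauss--Bonnet inequality for nonsmooth convex bodies.

\item Under the stronger hypothesis of nonnegative complex sectional curvature,
Chan and Lee \cite{ChL-26} show in all dimensions $n\geq3$ that quadratic decay
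on average gives Euclidean volume growth of the universal cover. They construct
a long-time Ricci flow and apply the injectivity radius estimate of Gromoll and
Meyer \cite{GM-69}.
\end{enumerate}

We use the following observation instead. \emph{In odd dimensions the holonomy
of a geodesic loop has an axis. A short loop with a corner becomes shorter when
its base point moves either way along this axis, and a convex function cannot
decrease in both directions.} This bounds the injectivity radius from below far
from $O$, and volume comparison does the rest. No smoothing, hypersurface
geometry, Gauss--Bonnet formula or Schoenflies theorem is needed.

The tools are classical. Shortening by a parallel field is due to Synge
\cite{S-36}, and its use at a minimum of the injectivity radius is due to
Klingenberg \cite{K-59}. For open manifolds, injectivity radius estimates from a
convex exhaustion go back to Gromoll and Meyer \cite{GM-69} and Sharafutdinov
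\cite{Sh-76}. Those estimates involve the supremum of the curvature over all of
$\M$, so they do not improve at infinity. Proposition \ref{inj} below, which we
have not seen elsewhere, needs an upper curvature bound only outside a ball.

\section{Main results}

Let $\bar{g}$ be the product metric on $S^{n-1}\times\mathbb{R}$, where
$S^{n-1}$ is the unit sphere. For $k\geq1$, an \textit{embedded
$(\varepsilon,k,L)$-neck} in the sense of \cite{H-97} and \cite{CL-04} is an
embedding $N:S^{n-1}\times[z_{0},z_{1}]\rightarrow\M$ with $z_{1}-z_{0}\geq2L$
such that the mean radius $r(z)>0$ of the slices satisfies
\begin{equation}
\left\vert r(z)^{-2}N^{\ast}g-\bar{g}\right\vert _{\bar{g}}\leq\varepsilon,
\qquad\left\vert \frac{d}{dz}\log r(z)\right\vert \leq\varepsilon.
\label{neck}
\end{equation}
The full definition also bounds derivatives up to order $k$ and normalizes the
parametrization. We use only (\ref{neck}).

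The following is the main theorem of Chow and Lu (Theorem 3 of \cite{CL-04}),
without their assumption that the curvature is bounded.

\begin{theorem}
\label{main}Let $n\geq3$ be odd and let $0<C_{0}<\infty$. There is a triple
$(\varepsilon_{0},k_{0},L_{0})$ with the following property. If $(\M^{n},g)$ is
complete, noncompact and orientable, has $K>0$, and contains an embedded
$(\varepsilon,k,L)$-neck with $\varepsilon\leq\varepsilon_{0}$, $k\geq k_{0}$
and $L\geq L_{0}$, then
\[
\ASCR(g)\geq C_{0}.
\]
\end{theorem}

The proof gives an explicit bound, under a much cruder condition on the neck.

\begin{definition}
An \emph{$L$-tube} is an embedding $N:S^{n-1}\times[-L,L]\rightarrow\M$ such
that $\frac{1}{4}\bar{g}\leq\lambda^{-2}N^{\ast}g\leq4\bar{g}$ for some constant
$\lambda>0$.
\end{definition}

\begin{theorem}
\label{tube}For each odd $n\geq3$ there is $c_{n}>0$ such that every complete,
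noncompact, orientable $(\M^{n},g)$ with $K>0$ that contains an $L$-tube
satisfies
\[
1+\ASCR(g)\geq c_{n}L^{2}.
\]
\end{theorem}

Both theorems are proved in \S \ref{proofs}, where we also show that the
exponent $2$ is optimal.

An ancient solution $g(t)$, $-\infty<t<\omega$, of the Ricci flow is
\textit{Type I-like} if $|t|\,|\Rm|$ stays uniformly bounded as
$t\rightarrow-\infty$. For $n=3$, positive curvature operator is equivalent to
$K>0$, so the next statement contains Theorem 4 of \cite{CL-04}. We prove it in
\S \ref{ancient section}.

\begin{theorem}
\label{ancient}Let $n\geq3$ be odd. Let $(\M^{n},g(t))$, $-\infty<t<\omega$, be
a complete, noncompact, orientable, Type I-like ancient solution of the Ricci
flow whose curvature operator is positive and is bounded on compact time
intervals. Then $\ASCR(g(t))=\infty$ for every $t$.
\end{theorem}

\section{Geodesic loops and the injectivity radius}

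In this section and the next, $(\M^{n},g)$ is complete, noncompact and
orientable, $K>0$, and $n\geq3$ is odd.

\subsection{Busemann functions and closed geodesics}

Define
\[
b(x)=\sup_{\sigma}\lim_{s\rightarrow\infty}\left[  s-d(\sigma(s),x)\right]  ,
\]
where $\sigma$ runs over the unit speed rays from $O$. By the triangle
inequality, $b$ is $1$-Lipschitz, $b\leq d(O,\cdot)$, and $b(\sigma(s))=s$ on
each such ray. By Cheeger and Gromoll \cite{CG-72}, $b$ is convex along every
geodesic and its sublevel sets are compact.

A \textit{geodesic loop} at $x$ is a nonconstant geodesic
$\gamma:[0,1]\rightarrow\M$ with $\gamma(0)=\gamma(1)=x$. Its length is at least
$2\inj(x)$. We use two textbook facts (see Chapter 13 of \cite{dC-92} and
Chapter 10 of \cite{L-18}). First, $\inj:\M\rightarrow(0,\infty]$ is continuous.
Second, \textit{Klingenberg's lemma}: if $\inj(x)<\infty$ and no geodesic from
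$x$ of length $\inj(x)$ contains a point conjugate to $x$, then there is a
geodesic loop at $x$ of length $2\inj(x)$.

The next fact goes back to \cite{GM-69}. We include the usual proof.

\begin{lemma}
\label{corner}Every geodesic loop $\gamma$ in $\M$ has
$\gamma^{\prime}(0)\neq\gamma^{\prime}(1)$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ is a closed geodesic, and let $\kappa>0$ be the minimum of
$K$ within distance $1$ of it. Take a point at distance $D\geq2$ from $\gamma$,
and a shortest geodesic $\alpha:[0,D]\rightarrow\M$ from $\gamma$ to that point.
Let $X\perp\alpha^{\prime}$ be a parallel unit field along $\alpha$ with $X(0)$
tangent to $\gamma$. The second variation formula for the field $(1-s/D)X(s)$
gives
\[
0\leq\frac{1}{D}-\int_{0}^{D}\left(  1-\frac{s}{D}\right)  ^{2}
K(X,\alpha^{\prime})\,ds\leq\frac{1}{D}-\frac{\kappa}{4}.
\]
This fails for large $D$.
\end{proof}

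\subsection{Moving the base point of a loop}

Part (i) of the following lemma is well known (compare \cite{F-17}). Part (ii)
is the only place where the parity of $n$ and the orientation are used.

\begin{lemma}
\label{move}Let $\gamma$ be a geodesic loop at $x$ of length $2\inj(x)$ along
which no point is conjugate to $\gamma(0)$.

(i) $\inj(\gamma(s))<\inj(x)$ for all small $s>0$.

(ii) There is a geodesic $c$ with $c(0)=x$ such that $\inj(c(s))<\inj(x)$ for
all small $s\neq0$, of either sign.
\end{lemma}

\begin{proof}
Put $u=\gamma^{\prime}(0)$ and $v=\gamma^{\prime}(1)$. Then $|u|=|v|$, and
$u\neq v$ by Lemma \ref{corner}. Given $w\in T_{x}\M$, let $c(s)=\exp_{x}(sw)$.
Since $\exp_{x}$ is nonsingular at $u$, the implicit function theorem gives
vectors $u(s)\in T_{c(s)}\M$, smooth in $s$ near $0$, with $u(0)=u$ and
$\exp_{c(s)}u(s)=c(s)$. These define geodesic loops $\gamma_{s}$ at $c(s)$, with
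$\gamma_{0}=\gamma$ and energy $E(s)=\frac{1}{2}|u(s)|^{2}$. Since
$2\inj(c(s))\leq|u(s)|$, with equality at $s=0$, it is enough to show that
$E(s)<E(0)$.

The variation field of $\gamma_{s}$ is a Jacobi field $J$ with $J(0)=J(1)=w$.
Both endpoints move along the geodesic $c$, so the variation formulas read
\[
E^{\prime}(0)=\langle v-u,w\rangle,\qquad E^{\prime\prime}(0)=I(J,J),
\]
where
$I(Y,Y)=\int_{0}^{1}\left(|Y^{\prime}|^{2}-\langle\Rm(Y,\gamma^{\prime})\gamma^{\prime},Y\rangle\right)$
is the index form.

(i) Take $w=u$. Then $c(s)=\gamma(s)$ and
$E^{\prime}(0)=\langle v,u\rangle-|u|^{2}<0$.

(ii) Parallel transport $P$ around $\gamma$ lies in $SO(n)$. As $n$ is odd,
there is $w\neq0$ with $Pw=w$. Since $Pu=v$,
\[
E^{\prime}(0)=\langle Pu,Pw\rangle-\langle u,w\rangle=0.
\]
Also $w$ is not a multiple of $u$, because $Pu\neq u$. Let $W$ be the parallel
field along $\gamma$ with $W(0)=w$. It is nowhere tangent to $\gamma$, and it
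has the same boundary values as $J$. In the absence of conjugate points a Jacobi
field minimizes $I$ among fields with its boundary values. Hence
\[
E^{\prime\prime}(0)=I(J,J)\leq I(W,W)=-\int_{0}^{1}\langle\Rm(W,\gamma^{\prime
})\gamma^{\prime},W\rangle<0.
\]
So $E$ has a strict local maximum at $s=0$.
\end{proof}

\subsection{The injectivity radius outside a ball}

\begin{proposition}
\label{inj}Let $0<\rho\leq\ell/2$, and suppose that $K\leq\rho^{-2}$ outside
$B(O,\ell/2)$. Then $\inj(x)\geq\rho$ whenever $b(x)\geq\ell$.
\end{proposition}

\begin{proof}
Suppose not. For some $\ell^{\prime}>\ell$, the minimum of $\inj$ on the compact
set $\Omega=\{\ell\leq b\leq\ell^{\prime}\}$ is then less than $\rho$. Let it be
attained at $x$.

Since $d(O,x)\geq\ell$, we have $K\leq\rho^{-2}$ on $B(x,\rho)$. By Rauch
comparison, geodesics in this ball of length less than $\pi\rho$ have no
conjugate points. So Klingenberg's lemma gives a geodesic loop $\gamma$ at $x$
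of length $2\inj(x)<2\rho$. This loop lies in $B(x,\rho)$, so it has no
conjugate points either, and Lemma \ref{move} applies.

If $b(x)>\ell$, then $\ell<b(\gamma(s))\leq b(x)$ for small $s>0$, by the
continuity of $b$ and its convexity along $\gamma$. Thus $\gamma(s)\in\Omega$,
which contradicts (i).

If $b(x)=\ell$, take the geodesic $c$ from (ii). For small $s>0$ we have
$b(c(\pm s))<\ell^{\prime}$, while convexity gives $b(c(s))+b(c(-s))\geq2\ell$.
Thus one of the points $c(\pm s)$ lies in $\Omega$, which contradicts (ii).
\end{proof}

\section{Proof of the main result\label{proofs}}

\subsection{The volume ratio from below}

Let $v_{n}$ be the volume of a ball of radius $1$ in the unit sphere $S^{n}$.
G\"{u}nther's comparison theorem (Chapter 11 of \cite{L-18}) says that if
$\inj(x)\geq\rho$ and $K\leq\rho^{-2}$ on $B(x,\rho)$, then
$\Vol B(x,\rho)\geq v_{n}\rho^{n}$.

\begin{proposition}
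\label{avr}If $A=\ASCR(g)$ is finite, then
\[
\AVR(g)\geq6^{-n}v_{n}\,(1+A)^{-(n-1)/2}.
\]
\end{proposition}

\begin{proof}
Put $\rho=\ell/(2\sqrt{1+A})$. For large $\ell$, outside $B(O,\ell/2)$ we have
\[
K\leq R\leq\frac{1+A}{(\ell/2)^{2}}=\rho^{-2}.
\]
Take a ray $\sigma$ from $O$, and consider the balls
$B(\sigma(\ell+2j\rho),\rho)$ for the integers $0\leq j\leq\ell/(2\rho)$. There
are at least $\ell/(2\rho)$ of them. They are disjoint and lie in
$B(O,3\ell)\setminus B(O,\ell/2)$, and $b\geq\ell$ at their centers. By
Proposition \ref{inj} and G\"{u}nther's theorem, each has volume at least
$v_{n}\rho^{n}$. Therefore
\[
\frac{\Vol B(O,3\ell)}{(3\ell)^{n}}\geq\frac{\ell}{2\rho}\cdot\frac{v_{n}
\rho^{n}}{(3\ell)^{n}}=6^{-n}v_{n}\,(1+A)^{-(n-1)/2}.
\]
Now let $\ell\rightarrow\infty$.
\end{proof}

\subsection{The final argument}

\begin{proof}[Proof of Theorem \ref{tube}]
We may assume that $A=\ASCR(g)$ is finite. Rescale so that $\lambda=1$, and take
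$O$ on the middle sphere of the tube. A path from $O$ that leaves the tube has
length at least $L/2$, so $B(O,L/2)$ lies in the tube. The tube has volume at
most $2^{n}\cdot2L\,|S^{n-1}|$. By the Bishop--Gromov theorem,
\[
\AVR(g)\leq\frac{\Vol B(O,L/2)}{(L/2)^{n}}\leq2\cdot4^{n}\,|S^{n-1}|\,L^{1-n}.
\]
Comparison with Proposition \ref{avr} gives $1+A\geq c_{n}L^{2}$, where
\[
c_{n}=\left(  \frac{v_{n}}{2\cdot24^{n}\,|S^{n-1}|}\right)  ^{2/(n-1)}.
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $L_{0}\geq1$ with $c_{n}L_{0}^{2}\geq1+C_{0}$, and let $k_{0}=1$ and
$\varepsilon_{0}=1/(4L_{0})$. Translate $z$ so that the domain of the neck
contains $S^{n-1}\times[-L_{0},L_{0}]$. On this set, (\ref{neck}) gives
$|\log(r(z)/r(0))|\leq\frac{1}{4}$, and then
\[
\tfrac{3}{4}e^{-1/2}\,\bar{g}\leq r(0)^{-2}N^{\ast}g\leq\tfrac{5}{4}
e^{1/2}\,\bar{g}.
\]
So the neck contains an $L_{0}$-tube, and Theorem \ref{tube} gives
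$\ASCR(g)\geq C_{0}$.
\end{proof}

\begin{remark}
The exponent in Theorem \ref{tube} cannot be improved. For $0<\delta<1$, the
metric $dr^{2}+(\delta r+(1-\delta)\tanh r)^{2}g_{S^{n-1}}$ on $\mathbb{R}^{n}$
has $K>0$ and $\ASCR=(n-1)(n-2)(\delta^{-2}-1)$. It is asymptotic to the cone
$dr^{2}+\delta^{2}r^{2}g_{S^{n-1}}$, so far from the origin it contains
$L$-tubes with $L=1/(4\delta)$.
\end{remark}

\begin{remark}
Propositions \ref{inj} and \ref{avr} fail for $n=2$. The cigar soliton is
asymptotic to a cylinder and has $\ASCR=\AVR=0$. Our argument says nothing about
even $n\geq4$.
\end{remark}

\section{Type I-like ancient solutions\label{ancient section}}

This section is not needed for Theorem \ref{main}. Chow and Lu reach Theorem
\ref{ancient} for $n=3$ by finding necklike points and taking a cylindrical
limit. The statement also follows, in every dimension, from \S 19 of
\cite{H-95a} and Proposition 11.4 of Perelman \cite{P-02}. We deduce it directly
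from Proposition \ref{avr}, without taking limits of solutions. Step 1 below is
Hamilton's quadratic lower bound from \S 19 of \cite{H-95a}. Steps 2 and 3 are a
version, along one ray, of Perelman's observation that a nonflat cone cannot be
the final time slice of a nonnegatively curved flow.

We use three standard estimates. They hold for complete ancient solutions whose
curvature operator is nonnegative and is bounded on compact time intervals.
Write $d_{t}$ for the distance of $g(t)$.

\begin{enumerate}
\item (\textbf{Harnack inequality}, \cite{H-93}) For every tangent vector $V$,
\begin{equation}
\partial_{t}R+2\langle\nabla R,V\rangle+2\Ric(V,V)\geq0. \label{harnack}
\end{equation}
In particular $R$ is nondecreasing in $t$, and integration along paths gives
\begin{equation}
R(x,0)\geq R(p,-\tau)\exp\left(  -\frac{d_{-\tau}(p,x)^{2}}{2\tau}\right)
\qquad(\tau>0). \label{integrated}
\end{equation}

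\item (\textbf{distance distortion}, \S 17 of \cite{H-95a} and Lemma 8.3(b) of
\cite{P-02}) If $\Ric\leq\Lambda g$ on $\M$ at some time, then at that time
distances decrease at a rate of at most $C(n)\sqrt{\Lambda}$.

\item (\textbf{Shi's local estimate}, \S 13 of \cite{H-95a}) If
$|\Rm|\leq\Lambda s^{-2}$ on the set $B_{g(-s^{2})}(x,s/2)\times[-s^{2},0]$,
then $|\nabla^{2}\Rm|(x,0)\leq C(n,\Lambda)s^{-4}$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{ancient}]
After a translation of time, suppose for contradiction that $0<\omega$ and
$\ASCR(g(0))<\infty$. Write $|x|=d_{0}(O,x)$. Below, $C$ and $c$ are positive
constants that depend on the solution. The Type I-like condition and the
monotonicity of $R$ give
\begin{equation}
R(x,t)\leq\frac{C}{|t|},\qquad R(x,t)\leq R(x,0)\leq\frac{C}{|x|^{2}}
\qquad(t<0,\ x\neq O). \label{decay}
\end{equation}

\textbf{Step 1.} \emph{$R(x,0)\geq c\,|x|^{-2}$ for large $|x|$.}

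Let $\tau=|x|^{2}$. We have
$\partial_{t}R=\Delta R+2|\Ric|^{2}\leq\Delta R+2R^{2}$. If $R\leq1/(4\tau)$
everywhere at time $-\tau$, the maximum principle gives $R(O,0)\leq1/(2\tau)$,
which is false for large $\tau$. So there is $p$ with $R(p,-\tau)>1/(4\tau)$. By
the second bound in (\ref{decay}), $|p|\leq C\sqrt{\tau}$. By the first bound
and distance distortion,
\[
d_{-\tau}(p,x)\leq|p|+|x|+C\int_{-\tau}^{0}|t|^{-1/2}\,dt\leq C\sqrt{\tau}.
\]
Now (\ref{integrated}) gives $R(x,0)\geq c/\tau$.

\textbf{Step 2.} \emph{At time $0$ there is a ray $\sigma$ from $O$ such that
$q(s)=\Ric(\sigma^{\prime}(s),\sigma^{\prime}(s))$ satisfies
$\int_{0}^{\infty}s\,q(s)\,ds<\infty$.}

Write the volume form in polar coordinates at $O$ as
$j_{\xi}(s)^{n-1}\,ds\,d\xi$, with $j_{\xi}=0$ beyond the cut point in the
direction $\xi$. By Bishop's comparison theorem, $j_{\xi}(s)/s$ is nonincreasing
and at most $1$. Hence
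\[
\AVR(g(0))=\frac{1}{n}\int_{S^{n-1}}\lim_{s\rightarrow\infty}\left(
\frac{j_{\xi}(s)}{s}\right)  ^{n-1}d\xi.
\]
This is positive by Proposition \ref{avr}. So for some $\xi$, the function
$j=j_{\xi}$ satisfies $j(s)\geq cs$ for all $s$, and the geodesic $\sigma$ in
the direction $\xi$ is a ray. The Riccati inequality along $\sigma$ reads
$qj\leq-(n-1)j^{\prime\prime}$. Here $j^{\prime}(0)=1$, and $j^{\prime}\geq0$
because $j$ is positive and concave on $(0,\infty)$. Thus
$\int_{0}^{\infty}qj\,ds\leq n-1$, and the claim follows.

\textbf{Step 3.} \emph{The function $f(s)=R(\sigma(s),0)$ is $o(s^{-2})$.}

Distances are nonincreasing in time, so $|y|\geq s/2$ on
$B_{g(-s^{2})}(\sigma(s),s/2)$. By (\ref{decay}) and Shi's estimate,
$\partial_{t}R=\Delta R+2|\Ric|^{2}\leq Cs^{-4}$ at $(\sigma(s),0)$. Apply
(\ref{harnack}) to all real multiples $V$ of $\sigma^{\prime}(s)$. The resulting
quadratic polynomial is nonnegative, so
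\[
f^{\prime}(s)^{2}\leq2q(s)\,\partial_{t}R\leq Cs^{-4}q(s).
\]
Since $f\rightarrow0$ at infinity, the Cauchy--Schwarz inequality and Step 2
give
\[
f(s)\leq\int_{s}^{\infty}|f^{\prime}|\leq C\left(  \int_{s}^{\infty}
y^{-5}\,dy\right)  ^{1/2}\left(  \int_{s}^{\infty}y\,q(y)\,dy\right)
^{1/2}=o(s^{-2}).
\]
This contradicts Step 1.
\end{proof}

\end{document}
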